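\documentclass[10pt,reqno]{amsart}
\usepackage[mathscr]{euscript}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\fr}{\mathfrak}
\newcommand{\scr}{\mathscr}
\newcommand{\op}{\operatorname}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Grat}{\mathrm{Gr}_{G,\mathrm{rat}}}
\newcommand{\Gsc}{G_{\mathrm{sc}}}
\newcommand{\Lsc}{\Lambda_{\mathrm{sc}}}
\newcommand{\Picf}{\mathbf{Pic}^{\mathrm{fact}}}
\newcommand{\CExt}{\mathbf{CExt}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Factorization line bundles and $\mathbf K_2$]{Factorization line bundles and $\mathbf K_2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

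\begin{abstract}
We give a short proof of the theorem of Tao and Zhao comparing central extensions of a reductive group $G$ by $\mathbf K_2$ with factorization line bundles on the affine Grassmannian $\Gr_G$. The proof treats all $G$ at once: we define trivializations on closed points, and show that they are algebraic by means of the Gauss decomposition. We also show that in characteristic $2$ the theorem needs a parity condition, and we prove it with that condition.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The subject of this paper is the equivalence, due to Tao and Zhao \cite{TZ19}, between the K-theoretic and the geometric parameters of the metaplectic Langlands program. We begin with its statement.

\subsection{Two kinds of metaplectic parameters}

\subsubsection{} Let $k$ be a perfect field, $X$ a smooth, geometrically connected curve over $k$, and $G$ a connected reductive $k$-group. Brylinski and Deligne \cite{BD01} build covering groups out of central extensions
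$$
1\to\mathbf K_2\to E\to G\to 1
$$
of sheaves on the big Zariski site of $X$. These form a Picard groupoid $\CExt(G,\mathbf K_2)$. The geometric theory of Gaitsgory and Lysenko \cite{GL16} leads instead to the Picard groupoid $\Picf(\Gr_G)$ of factorization line bundles on the Beilinson--Drinfeld Grassmannian.

Gaitsgory \cite{Ga18} connected the two by a functor of Picard groupoids
$$
\Phi_G:\CExt(G,\mathbf K_2)\to\Picf(\Gr_G).
$$
It is defined when $\op{char}(k)$ does not divide the integer $N_G$ of \cite[\S0.1.8]{Ga18}.

\subsubsection{Main result} A factorization line bundle determines a symmetric bilinear form $\kappa$ on the cocharacter lattice of $G_{\bar k}$ (see \S\ref{sec-form}). We call the line bundle \emph{even} if $\kappa(\lambda,\lambda)$ is even for all $\lambda$.

\begin{thmx}\label{thmx-main}
Assume $\op{char}(k)\nmid N_G$. The functor $\Phi_G$ is fully faithful, and its essential image consists of the even factorization line bundles. If $\op{char}(k)\ne2$, or if $\pi_1G$ is finite of odd order, then all factorization line bundles are even and $\Phi_G$ is an equivalence.
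\end{thmx}

The theorem is stated in \cite{TZ19} without the parity condition. Evenness is deduced in \S1.2 of \emph{loc.\,cit.}\ from the identity $(-1)^{\kappa(\lambda,\lambda)}=1$ in $k$, which is vacuous in characteristic $2$. The condition cannot be dropped: in characteristic $2$, the determinant line bundle for $\mathrm{GL}_n$ factorizes and is not even, although $N_{\mathrm{GL}_n}=1$ (Example \ref{eg-det}). Since Theorem \ref{thmx-main} identifies the essential image, it yields the statement of \cite{TZ19} in every case where that statement is true.

\subsection{Relationship with earlier work}

\subsubsection{} The proof in \cite{TZ19} passes through four classes of groups. For tori it combines a theorem of Beilinson--Drinfeld \cite[\S3.10.7]{BD04} with results of Barlev \cite{Ba14} and the Pic-contractibility of the Ran space \cite{Ta19}. For simply connected groups, and then for groups with simply connected derived subgroup, it uses the relative Picard groups of $\Gr_{G,X^I}$ and the flatness and coherent cohomology of Schubert varieties. The general case uses $h$-descent on derived schemes. Separately, $\Phi_T$ is computed using multiplicative line bundles on the loop group and a deformation to the normal cone.

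Zhao \cite{Zha23} has since treated reductive group schemes and super line bundles, with no hypothesis on $N_G$. His argument takes full faithfulness from \cite{TZ19}.

\subsubsection{} We use none of the tools just listed. Besides standard facts on affine Grassmannians, we quote three results, all of which \cite{TZ19} quotes as well: the Brylinski--Deligne classification (\S\ref{sec-BD}), the description of $\Phi_G$ on smooth test schemes (\S\ref{sec-Phi}), and the Picard group of the affine Grassmannian of a simple, simply connected group at one point of $X$ (\S\ref{sec-Faltings}).

\subsubsection{} Several of our ideas have precedents. The form $\kappa$ and the use of symmetric powers come from \cite[\S3.10]{BD04}, and the relation between $\kappa$ and commutators is familiar from Heisenberg extensions \cite[\S2]{Be02}. Descent of line bundles to a rational Grassmannian is known from \cite[\S4.3]{Zhu16} and \cite{Ta19}. Our direct proof in the factorizable case exploits idempotence, as does the proof in \cite[\S3.4]{BD04} that the Ran space is contractible.

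Closest to our approach is Tao's theorem \cite{Ta20} that $\Gr_G$ is a colimit of reduced schemes in characteristic zero, which he proposed as a first step toward another proof of the classification. Lemma \ref{lem-chart} is a local substitute for it, valid in all characteristics. Our use of lifts to smooth schemes also resembles Mathew's criterion in \cite[Appendix A]{EHKSY}.

\subsection{Our strategy}

\subsubsection{} The functor $\Phi_G$ supplies a line bundle for every even, Weyl-invariant form. Hence only line bundles with $\kappa=0$ need to be classified, and for these the task is to construct trivializations.

\smallskip
\textbf{Step 1} (\S\ref{sec-one}). One family of projective lines shows that $\kappa$ is Weyl-invariant and computes the degree of the line bundle in each coroot direction.

\smallskip
\textbf{Step 2} (\S\ref{sec-two}). We give a criterion for a trivialization defined only on $k$-points to be algebraic. After adding marked points, every family in $\Gr_G$ is locally pulled back from a smooth family which is $\mathbb A^1$-homotopic to a family of colored divisors. So it is enough to test algebraicity on colored divisors and on affine lines.

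\smallskip
\textbf{Step 3} (\S\ref{sec-three}). When $\kappa=0$, Step 1 produces trivializations on $k$-points, and Step 2 shows that they are algebraic. Two evaluations of the tame symbol then give the comparison with $\mathbf K_2$.

\subsection{Notations and conventions}

\subsubsection{} The field $k$ is algebraically closed until \S\ref{sec-perfect}. All our functors are locally of finite presentation, so test schemes $S$ are taken affine and of finite type over $k$. The pullback of a line bundle $\scr L$ along an $S$-point $y$ is written $\scr L_y$. A \emph{generator} is a nowhere vanishing section.

\subsubsection{} Fix a maximal torus $T\subset G$ with cocharacter lattice $\Lambda$, and a system of simple coroots. For a coroot $\alpha$, we write $\check\alpha$ for the root and $u_\alpha:\mathbb G_a\to G$ for the root subgroup. Let $\Gsc$ be the simply connected cover of the derived subgroup and $\Lsc\subset\Lambda$ the coroot lattice, so that $\pi_1G=\Lambda/\Lsc$.

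\subsubsection{} A \emph{divisor over $S$} is a closed subscheme $D\subset S\times X$ which is finite and flat over $S$. Divisors of degree $n$ are classified by the smooth variety $X^{(n)}=X^n/\Sigma_n$, and $X^n\to X^{(n)}$ is finite and faithfully flat.

Let $\Gr_{G,D}\to S$ classify pairs $(\scr P,\tau)$, where $\scr P$ is a $G$-bundle on the curve and $\tau$ is a trivialization off $D$. It is an increasing union of closed subschemes of finite type. Let $\widehat{\scr O}_D$ be the ring of functions on the completion along $D$, and $\scr K_D$ its localization away from $D$. By Beauville--Laszlo gluing, $G(\scr K_D)$ acts on $\Gr_{G,D}(S)$. If $\scr P$ is trivial over $\widehat{\scr O}_D$, then $(\scr P,\tau)=g\cdot 1$ for a \emph{gluing function} $g\in G(\scr K_D)$. For these facts, see \cite[\S3.1]{Zhu16} and \cite[\S3]{HR20}.

Given divisors $D_j$ and $\lambda_j\in\Lambda$, let $[\sum\lambda_jD_j]$ be the point induced from the $T$-bundle $\bigotimes\scr O(-D_j)^{\lambda_j}$. If $f_j$ is an equation of $D_j$, it has gluing function $\prod f_j^{\lambda_j}$.

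\subsubsection{} An $S$-point of $\Gr_G$ is a finite nonempty subset $x^I\subset X(S)$ together with an $S$-point of $\Gr_{G,\Gamma}$, where $\Gamma$ is the sum of the graphs. Two points $y_1,y_2$ with disjoint graphs glue to a point $y_1\sqcup y_2$. A \emph{factorization line bundle} is a line bundle $\scr L$ on $\Gr_G$ with isomorphisms $\scr L_{y_1}\otimes\scr L_{y_2}\cong\scr L_{y_1\sqcup y_2}$ which are natural in $S$, associative and commutative. A \emph{trivialization} of $\scr L$ is required to respect them.

\section{The bilinear form of a factorization line bundle}\label{sec-one}

In this section we fix $\scr L\in\Picf(\Gr_G)$, define its form $\kappa$, and compute $\kappa$ on coroots.

\subsection{Colored points}\label{sec-form}

\subsubsection{} For a finite family $\lambda^I=(\lambda_i)$ in $\Lambda$, let $\scr L^{(\lambda^I)}$ be the pullback of $\scr L$ along the map $X^I\to\Gr_G$, $(x_i)\mapsto[\sum\lambda_ix_i]$. Factorization gives an isomorphism away from the diagonals:
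\begin{equation}\label{eq-fact}
\boxtimes_{i\in I}\,\scr L^{(\lambda_i)}\dashrightarrow\scr L^{(\lambda^I)}.
\end{equation}
For the family $(\lambda,\mu)$, let $\kappa(\lambda,\mu)\in\mathbb Z$ be its order of vanishing along the diagonal. By associativity, the divisor of \eqref{eq-fact} for a general family is $\sum_{i<j}\kappa(\lambda_i,\lambda_j)\Delta_{ij}$.

\begin{lem}\label{lem-form}
The form $\kappa$ is symmetric and bilinear. It is even if $\op{char}(k)\neq2$.
\end{lem}
\begin{proof}
Symmetry follows from commutativity. The map $\scr L^{(\lambda,\mu)}\boxtimes\scr L^{(\nu)}\dashrightarrow\scr L^{(\lambda,\mu,\nu)}$ has divisor $\kappa(\lambda,\nu)\Delta_{13}+\kappa(\mu,\nu)\Delta_{23}$. Restricting it to $\Delta_{12}$ gives $\kappa(\lambda+\mu,\nu)=\kappa(\lambda,\nu)+\kappa(\mu,\nu)$.

Let $t$ be a local coordinate and $\ell$ a local generator of $\scr L^{(\lambda)}$. Near the diagonal, the image of $\ell\boxtimes\ell$ is $(t(x_1)-t(x_2))^{\kappa(\lambda,\lambda)}\ell'$ for a generator $\ell'$ of $\scr L^{(\lambda,\lambda)}$. The transposition of $X^2$ acts on $\scr L^{(\lambda,\lambda)}$ and fixes this image, so it multiplies $\ell'$ by $(-1)^{\kappa(\lambda,\lambda)}$. It acts trivially over the diagonal, so this sign equals $1$ in $k$.
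\end{proof}

\begin{eg}\label{eg-det}
Let $G=\mathrm{GL}_n$. To an $S$-point $(x^I,\scr V,\tau)$ of $\Gr_G$, attach the line bundle
$$
{\det}_S\big(\scr V/\scr O(-m\Gamma)^n\big)\otimes{\det}_S\big(\scr O^n/\scr O(-m\Gamma)^n\big)^{-1},\qquad m\gg0.
$$
For a disjoint union, both quotients split as direct sums. The resulting isomorphisms of determinants satisfy the factorization axioms up to signs. In characteristic $2$, we therefore obtain a factorization line bundle.

For $\lambda=(1,0,\dots,0)$ and the family $(\lambda,\lambda)$, the map \eqref{eq-fact} is dual to the determinant of $\scr O_{x_1+x_2}\to\scr O_{x_1}\oplus\scr O_{x_2}$. This determinant is $t(x_2)-t(x_1)$, so $\kappa(\lambda,\lambda)=1$.
\end{eg}

\subsubsection{Frames}\label{sec-frames} Suppose that $\kappa$ vanishes on a sublattice $\Lambda'$. For families in $\Lambda'$, the map \eqref{eq-fact} is then an isomorphism on all of $X^I$. Restriction to the diagonal gives associative and commutative products $\scr L^{(\lambda)}\otimes\scr L^{(\mu)}\cong\scr L^{(\lambda+\mu)}$. A \emph{frame} on $\Lambda'$ is a family of generators $s^{(\lambda)}$ of $\scr L^{(\lambda)}$, for $\lambda\in\Lambda'$, such that $s^{(\lambda)}s^{(\mu)}=s^{(\lambda+\mu)}$. A frame may be prescribed freely on a basis, so local frames form a Zariski torsor under $\op{Hom}(\Lambda',\scr O_X^\times)$.

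Through \eqref{eq-fact}, a frame gives a generator of every $\scr L^{(\lambda^I)}$. These generators are compatible with factorization. They are also compatible with restriction to each $\Delta_{ij}$: this can be checked where no other points collide, and there it follows from associativity.

In particular, there is a unique frame on $\Lambda'=0$. It defines a generator $e$ of $\scr L$ along the unit section of $\Gr_G$, compatible with factorization.

\subsection{A family of projective lines}

\subsubsection{}\label{sec-C} Let $C\to X$ be the $\mathbb P^1$-bundle whose fiber $C_x$ classifies the sheaves
$$
\scr O(-x)\oplus\scr O\subsetneq\scr V\subsetneq\scr O\oplus\scr O(x).
$$
It maps to $\Gr_{\mathrm{SL}_2}$ and has the sections $0=\scr O\oplus\scr O$ and $\infty=\scr O(-x)\oplus\scr O(x)$. A coroot $\alpha$ defines a homomorphism $\mathrm{SL}_2\to\Gsc\to G$, hence a map $\gamma_\alpha:C\to\Gr_G$ taking these sections to the unit and to $[\alpha x]$.

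If $t$ is a uniformizer at $x$, then $C_x-\{\infty\}$ has a coordinate $c$ for which $\gamma_\alpha(c)=u_{-\alpha}(c/t)\cdot1$. Thus an arc $h$ in $T$ at $x$ acts on this curve by $c\mapsto\check\alpha(h(x))^{-1}c$.

\begin{lem}\label{lem-line}
Fix $x\in X(k)$, a coroot $\alpha$ and $\lambda\in\Lambda$. Let $d$ be the degree of $\gamma_\alpha^*\scr L$ on $C_x$.
\begin{enumerate}[(a)]
\item We have $\kappa(\lambda,\alpha)=-d\,\langle\lambda,\check\alpha\rangle$.
\item If $\kappa=0$, then $d=0$ and there is an isomorphism $\scr L^{(\lambda)}_x\otimes\gamma_\alpha^*\scr L\cong(t^\lambda\gamma_\alpha)^*\scr L$ on $C_x$ which restricts at $0$ and at $\infty$ to the products of \S\ref{sec-frames}.
\end{enumerate}
\end{lem}
\begin{proof}
Take $t$ to be an \'etale coordinate on a neighborhood $U$ of $x$, vanishing only at $x$. As $z$ varies in $U$, the function $t-t(z)$ is an equation of $z$ in a neighborhood of the divisor $z+x$. Consider the following family, with marked points $\{z,x\}$:
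$$
y:U\times C_x\to\Gr_G,\qquad y(z,c)=(t-t(z))^\lambda\cdot\gamma_\alpha(c).
$$
For $z\ne x$, we have
$$
y(z,c)=[\lambda z]\sqcup\gamma_\alpha(a(z)c),\qquad a(z)=(-t(z))^{-\langle\lambda,\check\alpha\rangle}.
$$
The bundle $\scr M=\gamma_\alpha^*\scr L\cong\scr O(d)$ on $C_x$ has a $\mathbb G_m$-linearization $\scr M_c\cong\scr M_{ac}$ which is the identity at $0$ and multiplication by $a^{-d}$ at $\infty$. Composing it with factorization, we obtain an isomorphism over $z\neq x$:
$$
\beta:\scr L^{(\lambda)}\boxtimes\scr M\dashrightarrow y^*\scr L.
$$
Its divisor is $n\cdot(\{x\}\times C_x)$ for some integer $n$. Restricting to $c=0$ gives $n=\kappa(\lambda,0)=0$. Restricting to $c=\infty$ gives $n=\kappa(\lambda,\alpha)+d\langle\lambda,\check\alpha\rangle$. This proves (a).

If $\kappa=0$, then (a) for $\lambda=\alpha$ gives $d=0$. The restriction of $\beta$ to $z=x$ is the isomorphism in (b).
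\end{proof}

\subsubsection{}\label{sec-invariant} Write $s_\alpha\lambda=\lambda-\langle\lambda,\check\alpha\rangle\alpha$. Part (a) gives
$$
\kappa(s_\alpha\lambda,s_\alpha\mu)=\kappa(\lambda,\mu)+(d+d-2d)\langle\lambda,\check\alpha\rangle\langle\mu,\check\alpha\rangle=\kappa(\lambda,\mu),
$$
so $\kappa$ is Weyl-invariant. It also gives $\kappa(\alpha,\alpha)=-2d$. Hence the homomorphism $\lambda\mapsto\kappa(\lambda,\lambda)\bmod 2$ factors through $\pi_1G$, and $\kappa$ is even if $\pi_1G$ is finite of odd order.

\section{Trivializations defined on closed points}\label{sec-two}

We keep the line bundle $\scr L$. The goal of this section is Proposition \ref{prop-criterion}, which constructs a trivialization of $\scr L$ from its values on $k$-points.

\subsection{Adding marked points}

\subsubsection{} Define $\Grat(S)$ as the union of the sets $\Gr_{G,D}(S)$, over all divisors $D$ which surject onto $S$. The transition maps are injective, because the complement of a divisor is schematically dense. If $y\in\Gr_{G,D}(S)$, we call $D$ a \emph{support} of $y$.

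\begin{lem}\label{lem-descent}
The line bundle $\scr L$ descends to $\Grat$, functorially in $\scr L$. For points $y_1,y_2$ with given disjoint supports, the factorization isomorphism $\scr L_{y_1}\otimes\scr L_{y_2}\cong\scr L_{y_1\sqcup y_2}$ descends as well. It does not change if the supports are enlarged and remain disjoint.
\end{lem}
\begin{proof}
Let $y=(x^I,\scr P,\tau)\in\Gr_G(S)$, and let $\Gamma$ be the sum of its graphs. Adding marked points $z_1,\dots,z_n$ without changing $(\scr P,\tau)$ gives a line bundle on $S\times X^n$:
$$
\scr M_n=\scr L_{y\cup\{z_1,\dots,z_n\}}\otimes\scr L_y^{-1}.
$$
On the schematically dense open set where all $z_j$ avoid $\Gamma$, factorization and $e$ provide a generator $m_n$ of $\scr M_n$. We claim that it extends to a generator everywhere.

Consider the map $\scr M_1\boxtimes\scr M_1\dashrightarrow\scr M_2$ taking $m_1\boxtimes m_1$ to $m_2$. It extends to an isomorphism where $z_1$ avoids both $\Gamma$ and $z_2$, since there we can split off $z_1$ by factorization. The same holds with $z_1,z_2$ exchanged. So the map is an isomorphism outside $\Gamma\times_S\Gamma$. This subscheme is locally cut out by a regular sequence of length two, so the map and its inverse extend across it. Restricting to $z_1=z_2$, we find
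$$
\scr M_1^{\otimes2}\xrightarrow{\sim}\scr M_1,\qquad m_1^{\otimes 2}\mapsto m_1.
$$
Canceling one factor gives $\scr M_1\cong\scr O$ with $m_1\mapsto1$. This is the claim for $n=1$, and the general case follows by adding one point at a time.

We thus have isomorphisms $\iota_{z}:\scr L_y\to\scr L_{y\cup z}$ for all tuples $z$ in $X(S)$, natural in $S$. They depend only on the set underlying $z$, they satisfy $\iota_{z'}\iota_z=\iota_{z\cup z'}$, and they commute with factorization. Indeed, each identity can be checked for universal tuples, on the schematically dense open set where the new points are distinct and avoid the old ones. There it follows from associativity and the properties of $e$. In particular, the maps $\iota_{x^J}$ for inclusions $x^I\subset x^J$ form a transitive system.

Now let $y\in\Grat(S)$. Fppf-locally on $S$, any support of $y$ is a sum of graphs, so $y$ lifts to $\Gr_G$. The lifts form a directed set, and the maps $\iota$ identify the corresponding pullbacks of $\scr L$. Fppf descent gives $\scr L_y$. The factorization isomorphisms descend in the same way, using lifts whose marked points lie in the given supports.
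\end{proof}

\subsection{Smooth charts}

\subsubsection{} Let $Z$ be an affine open subscheme of $X^{(n_1)}\times\dots\times X^{(n_r)}\times\mathbb A^N$. Let $D_1,\dots,D_r$ be the universal divisors and $D$ their sum. A \emph{chart} is a $Z$-point of $\Grat$, with support $D$, of the form
\begin{equation}\label{eq-chart}
u_{\alpha_1}(f_1)\cdots u_{\alpha_m}(f_m)\cdot\Big[\sum_j\lambda_jD_j\Big],\qquad f_i\in\scr K_D.
\end{equation}

\begin{lem}\label{lem-chart}
Let $y\in\Gr_{G,D}(S)$ and $p\in S(k)$. After replacing $S$ by an \'etale neighborhood of $p$, there is a support $D'\supset D$ such that $(y,D')$ is pulled back from a chart. Moreover, $D'$ and $D$ have the same underlying set over $p$.
\end{lem}
\begin{proof}
We first recall the Gauss decomposition. If $K$ is a local $k$-algebra, every element of $G(K)$ is a product of root elements followed by an element of $T(K)$. Indeed, the Weyl translates of the big cell cover $G$, so a $K$-point lies in one of them. The Weyl group has representatives which are products of root elements, and $T$ normalizes the root subgroups.

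Let $A$ be the henselization of $S$ at $p$, with maximal ideal $\fr m$. For each point $x$ of $D_p$, let $R$ be the henselization of $S\times X$ at $(p,x)$, and let $K$ be its localization at the prime $\fr mR$. For $b\in R-\fr mR$, the ring $R/b$ is finite and flat over $A$, because $A$ is henselian and $R/\fr mR$ is a discrete valuation ring. By Nakayama's lemma, its spectrum embeds in $X_A$. It is thus a divisor over $A$, whose closed fiber is empty or supported at $x$.

The bundle underlying $y$ is trivial over the strictly henselian ring $R$. So $\tau$ is given there by some $g\in G(R[1/b_0])\subset G(K)$, where $b_0$ is an equation of $D$. The Gauss decomposition over $K$ reads
\begin{equation}\label{eq-gauss}
g=u_{\alpha_1}(a_1/b_1)\cdots u_{\alpha_m}(a_m/b_1)\cdot\prod_{j=0}^rb_j^{\lambda_j},\qquad a_i\in R,\quad b_j\in R-\fr mR.
\end{equation}
Here $b_1$ is a common denominator and $\lambda_0=\lambda_1=0$. Elements of $R-\fr mR$ are nonzerodivisors, so \eqref{eq-gauss} already holds over $R[1/b]$, where $b=\prod b_j$.

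These data come from an \'etale neighborhood $V_x$ of $(p,x)$. After replacing $S$ by an \'etale neighborhood of $p$ and shrinking $V_x$, the zero locus of $b$ maps isomorphically onto a divisor $D'_x$ over $S$, which is the sum of the divisors cut out by the $b_j$. We may assume that the $D'_x$ are disjoint and that their sum $D'$ contains $D$. The completion of $V_x$ along $b=0$ is that of $S\times X$ along $D'_x$, and $\scr K_{D'}=\prod_x\scr K_{D'_x}$. Multiplying the expressions \eqref{eq-gauss} over all $x$, we find that $y$ has the form \eqref{eq-chart} over $S$, with $\sum D_j=D'$.

Shrinking $S$, we may assume that the map classifying the $D_j$ lands in an affine open $H\subset\prod X^{(n_j)}$. Lift it to a closed embedding $S\hookrightarrow Z=H\times\mathbb A^N$. Functions on the completion along $D'$ lift, order by order, to the completion along the universal divisor over $Z$. Hence the $f_i$ lift too, and any lifts define the required chart.
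\end{proof}

\subsection{A criterion for algebraicity}

\subsubsection{} Suppose we are given a nonzero vector $s(y)\in\scr L_y$ for every $x\in X(k)$ and $y\in\Gr_{G,x}(k)$, equal to $e$ at the unit points. By factorization, $s$ extends multiplicatively to $\Grat(k)$.

For a reduced scheme $S$ of finite type, we say that $s$ is \emph{regular along} $y:S\to\Grat$ if some section of $\scr L_y$ takes the value $s(y(p))$ at every $p\in S(k)$. Such a section is unique and is a generator. In particular, regularity is \'etale-local on $S$.

\begin{prop}\label{prop-criterion}
Suppose that $s$ is regular along the following maps:
\begin{enumerate}[(a)]
\item $X^I\to\Gr_G$, $(x_i)\mapsto[\sum\lambda_ix_i]$, for all $\lambda^I$;
\item $\mathbb A^1\to\Gr_{G,x}$, $c\mapsto u_{\alpha_1}(cf_1)\cdots u_{\alpha_m}(cf_m)\cdot y$, for all $x\in X(k)$, $y\in\Gr_{G,x}(k)$, coroots $\alpha_i$ and $f_i\in\scr K_x$.
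\end{enumerate}
Then there is a unique trivialization of $\scr L$ with values $s$.
\end{prop}
\begin{proof}
\textbf{Step 1: charts.} Consider a chart \eqref{eq-chart}. Replacing each $f_i$ by $cf_i$ defines a map $h:Z\times\mathbb A^1\to\Grat$, which is the chart at $c=1$ and $[\sum\lambda_jD_j]$ at $c=0$.

By (a), $s$ is regular along the pullback of $[\sum\lambda_jD_j]$ to $\prod X^{n_j}$. The resulting section is invariant under $\prod\Sigma_{n_j}$, as one sees on $k$-points, so it descends to $\prod X^{(n_j)}$. Thus $s$ is regular on $Z\times\{0\}$.

Since $Z$ is smooth, $h^*\scr L$ is pulled back from $Z$. Hence $s|_{Z\times\{0\}}$ extends to a generator $s'$ of $h^*\scr L$. By (b) and factorization, $s$ is regular on each line $\{p\}\times\mathbb A^1$. The ratio $s/s'$ is then an invertible function on $\mathbb A^1$ with value $1$ at the origin, so it equals $1$. Therefore $s$ is regular along $h$, and in particular along the chart.

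\smallskip
\textbf{Step 2: reduced schemes.} By Step 1 and Lemma \ref{lem-chart}, $s$ is regular along every map from a reduced scheme of finite type.

\smallskip
\textbf{Step 3: arbitrary schemes.} Let $y\in\Grat(S)$. \'Etale-locally, $y$ factors through a chart, and we pull back the generator of Step 1. We claim that two factorizations $S\to Z_1$ and $S\to Z_2$ give the same result.

Put $Z=Z_1\times Z_2$, and let $D$ be the sum of the two supports over $Z$. The charts define two sections of $\Gr_{G,D}\to Z$ which agree on $S$. Since $Z$ is reduced, both factor through one reduced closed subscheme $Y\subset\Gr_{G,D}$ of finite type. By Step 2, $s$ is regular along $Y$. Both generators are the pullback of this section along the same map $S\to Y$, which proves the claim.

The local generators therefore glue to a generator of $\scr L_y$, natural in $S$. By Lemmas \ref{lem-descent} and \ref{lem-chart}, any trivialization with values $s$ must be this one.

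\smallskip
\textbf{Step 4: factorization.} Let $y_1,y_2$ have disjoint supports. Near $p\in S(k)$, Lemma \ref{lem-chart} enlarges these supports, keeping them disjoint, so that $(y_1,y_2)$ is pulled back from the disjoint locus in a product of two charts. This locus is reduced. The identity $s(y_1)\otimes s(y_2)=s(y_1\sqcup y_2)$ holds at its $k$-points, so it holds there and on $S$.
\end{proof}

\section{The main theorem}\label{sec-three}

In this section we compare the objects with vanishing form on the two sides of $\Phi_G$, and deduce Theorem \ref{thmx-main}. A subscript $0$ denotes the full subgroupoid of such objects.

\subsection{Line bundles with vanishing form}

\subsubsection{}\label{sec-Faltings} We need two facts about the Grassmannian at a point $x\in X(k)$.
\begin{enumerate}[(a)]
\item Every $\Gsc(\scr K_x)$-orbit in $\Gr_{G,x}(k)$ contains a point $[\lambda x]$, and $\lambda$ is unique modulo $\Lsc$. This follows from the Gauss decomposition and the equality $\pi_0(\Gr_{G,x})=\pi_1G$ \cite[\S1.3]{Zhu16}.
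\item If $G$ is simple and simply connected, then $\op{Pic}(\Gr_{G,x})$ is infinite cyclic with an ample generator (\cite{Fa03}; see also \cite[\S2.4]{Zhu16}).
\end{enumerate}

The Schubert varieties of $\Gr_{\Gsc,x}$ form a directed family of integral projective varieties, which contain the unit and exhaust the $k$-points. By (b), \emph{a line bundle on $\Gr_{\Gsc,x}$ of degree zero on every curve $\gamma_\alpha(C_x)$ is trivial on every Schubert variety.} Indeed, $\Gr_{\Gsc,x}$ is the product of the Grassmannians of the simple factors. Degrees are constant in connected families, so the bundle is trivial on each slice parallel to a factor, and the seesaw theorem applies.

\subsubsection{} Let $\theta_0$ be the Picard groupoid of pairs $(\scr F,\varphi)$, where:
\begin{enumerate}[(a)]
\item $\scr F$ is a Zariski torsor under $\op{Hom}(\Lambda,\scr O_X^\times)$;
\item for each simple coroot $\alpha$, $\varphi_\alpha$ is a section of the $\scr O_X^\times$-torsor induced from $\scr F$ by evaluation at $\alpha$.
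\end{enumerate}

Let $\scr L\in\Picf(\Gr_G)_0$, and let $\scr F$ be its torsor of frames on $\Lambda$. By Lemma \ref{lem-line}, $\gamma_\alpha^*\scr L$ has degree zero on the fibers of $C\to X$. It thus has a unique generator equal to $e$ along $0$. Let $\varphi_\alpha$ be its restriction to $\infty$, which is a generator of $\scr L^{(\alpha)}$. This defines a functor of Picard groupoids
$$
\Psi:\Picf(\Gr_G)_0\to\theta_0.
$$

\begin{prop}\label{prop-ff}
The functor $\Psi$ is fully faithful.
\end{prop}
\begin{proof}
Since $\Psi$ is a functor of Picard groupoids, it suffices to show that it is bijective on trivializations of each $\scr L$. A trivialization of $\Psi(\scr L)$ is a frame $(s^{(\lambda)})$ with $s^{(\alpha)}=\varphi_\alpha$ for all simple $\alpha$. We must extend it uniquely to a trivialization of $\scr L$.

Fix $x\in X(k)$, a uniformizer $t$, and a representative $\lambda$ of each class in $\pi_1G$. The map
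$$
j_\lambda:\Gr_{\Gsc,x}\to\Gr_{G,x},\qquad y\mapsto t^\lambda y
$$
is injective on $k$-points, because $\Gsc\to G$ is finite. Its image is the $\Gsc(\scr K_x)$-orbit of $[\lambda x]$. By Lemma \ref{lem-line}(b) and \S\ref{sec-Faltings}, $j_\lambda^*\scr L$ is trivial on every Schubert variety. So there is a unique family of nonzero vectors $s(y)$ on this orbit which is regular along these Schubert varieties and satisfies $s([\lambda x])=s^{(\lambda)}(x)$. This defines $s$ on all of $\Gr_{G,x}(k)$. Any trivialization extending the frame must have these values.

We claim that $s([\mu x])=s^{(\mu)}(x)$ for every $\mu\in\lambda+\Lsc$. For a simple coroot $\alpha$, the curve $t^\mu\gamma_\alpha:C_x\to\Gr_{G,x}$ factors through $j_\lambda$, so $s$ is regular along it. Lemma \ref{lem-line}(b) then gives
$$
s([(\mu+\alpha)x])=s([\mu x])\cdot\varphi_\alpha(x)=s([\mu x])\cdot s^{(\alpha)}(x).
$$
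Thus the ratio $s([\mu x])/s^{(\mu)}(x)$ is invariant under translation by $\Lsc$, and the claim follows. In particular, $s=e$ at the unit.

We now apply Proposition \ref{prop-criterion}. Condition (a) holds by the claim and \S\ref{sec-frames}. Condition (b) holds because each of the lines in question factors through some $j_\lambda$, and hence through a Schubert variety.
\end{proof}

\subsection{Recollections on $\mathbf K_2$}

\subsubsection{The Brylinski--Deligne classification}\label{sec-BD} By \cite[\S3, Theorems 4.7 and 6.2]{BD01}, the Picard groupoid $\CExt(G,\mathbf K_2)$ is equivalent to that of triples $(q,\scr E,\phi)$. Here $q$ is a Weyl-invariant integral quadratic form on $\Lambda$. We write $\kappa_E$ for its bilinear form, so that $\kappa_E(\lambda,\lambda)=2q(\lambda)$. Next, $\scr E$ is a central extension of $\Lambda$ by $\scr O_X^\times$ with commutator $(-1)^{\kappa_E}$, and the pair $(q,\scr E)$ classifies $E|_T$. Finally, $\phi$ identifies $\scr E|_{\Lsc}$ with the corresponding invariant of the pullback of $E$ to $\Gsc$. That pullback is determined by $q$ up to unique isomorphism.

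We use the following parts of this theory.
\begin{enumerate}[(a)]
\item Locally on $X$, each cocharacter lifts to a map of sheaves of sets $\mathbb G_m\to E$. The commutator of lifts of $a^\lambda$ and $b^\mu$ is $\{a,b\}^{\kappa_E(\lambda,\mu)}$.
\item Every even, symmetric, Weyl-invariant form occurs as some $\kappa_E$. Indeed, $(\scr E,\phi)$ exists already over $k$, since central extensions of a lattice by $k^\times$ are classified by alternating forms.
\item Suppose $\kappa_E=0$. The local homomorphic splittings $\sigma:T\to E$ form a torsor $\scr F_E$ under $\op{Hom}(\Lambda,\scr O_X^\times)$, with the action
$$
(h\sigma)(a^\lambda)=\{a,h(\lambda)\}\,\sigma(a^\lambda).
$$
The map $\Gsc\to G$ lifts to a unique homomorphism $\sigma_{\mathrm{sc}}:\Gsc\to E$. For $q=0$, the classification says that the following functor is an equivalence:
\begin{equation}\label{eq-BD}
\CExt(G,\mathbf K_2)_0\xrightarrow{\sim}\theta_0,\qquad E\mapsto\big(\scr F_E,(\sigma_{\mathrm{sc}}\circ\alpha)_\alpha\big).
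\end{equation}
\end{enumerate}

\subsubsection{Gaitsgory's functor}\label{sec-Phi} Let $S$ be smooth, and let $y=(x^I,\scr P,\tau)\in\Gr_G(S)$ with $\scr P$ Zariski-locally trivial. The lifts of $\scr P$ to an $E$-torsor form a $\mathbf K_2$-gerbe on $S\times X$, which $\tau$ neutralizes off the union $\Gamma$ of the graphs. By construction, $\Phi_G(E)_y$ is the residue of this pair along $\Gamma$, computed with the Gersten resolution (\cite[\S2.3]{Ga18}, recalled in \cite[\S2.2]{TZ19}). This identification is natural in $E$ and $S$, and is compatible with factorization.

Let us make it explicit. Suppose that $V$ is an open neighborhood of $\Gamma$ and that $g\in E(V-\Gamma)$ lifts a gluing function of $y$. Gluing trivial $E$-torsors by $g$ extends the neutralization across $\Gamma$. It therefore gives a generator $v(g)$ of $\Phi_G(E)_y$, with the following properties.
\begin{enumerate}[(a)]
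\item It is natural in $E$ and $S$. It does not change if we shrink $V$, or multiply $g$ on the right by an element of $E(V)$.
\item If $y=y_1\sqcup y_2$, then $v(g)=v(g_1)\otimes v(g_2)$, where $g_i$ is the restriction of $g$ to a punctured neighborhood of the graphs of $y_i$.
\item If $\Gamma$ is a single graph with equation $f$, and $u$ is a unit on $V$, then
$$
v(\{f,u\}\,g)=u|_\Gamma\cdot v(g).
$$
\end{enumerate}
Property (c) is the formula for the tame symbol. The opposite sign convention replaces $\Phi_G(E)$ by its dual, which does not affect the theorem. We use nothing else about the functor of Picard groupoids $\Phi_G$.

\subsection{Compatibility}

\begin{lem}\label{lem-same-form}
The form of $\Phi_G(E)$ is $\kappa_E$.
\end{lem}
\begin{proof}
Let $t$ be a coordinate at $x\in X(k)$, and $S$ a small neighborhood of $(x,x)$ in $X^2$. The functions $f_i=t-t(x_i)$ are equations of the graphs $\Gamma_i$ on a neighborhood $V$ of $\Gamma_1\cup\Gamma_2$. After shrinking, \S\ref{sec-BD}(a) provides lifts $g_1\in E(V-\Gamma_1)$ of $f_1^\lambda$ and $g_2\in E(V-\Gamma_2)$ of $f_2^\mu$. For $\scr L=\Phi_G(E)$, the sections $v(g_1)\otimes v(g_2)$ and $v(g_1g_2)$ generate $\scr L^{(\lambda)}\boxtimes\scr L^{(\mu)}$ and $\scr L^{(\lambda,\mu)}$ on $S$.

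We compare them over $x_1\neq x_2$. There $g_2$ is regular near $\Gamma_1$ and $g_1$ is regular near $\Gamma_2$, and we have $g_1g_2=\{f_2,f_1\}^{-\kappa_E(\lambda,\mu)}g_2g_1$. The properties in \S\ref{sec-Phi} give
$$
v(g_1g_2)=(t(x_2)-t(x_1))^{-\kappa_E(\lambda,\mu)}\,v(g_1)\otimes v(g_2).
$$
So \eqref{eq-fact} vanishes to order $\kappa_E(\lambda,\mu)$ along the diagonal.
\end{proof}

\begin{lem}\label{lem-triangle}
On $\CExt(G,\mathbf K_2)_0$, the functor $\Psi\circ\Phi_G$ is isomorphic to \eqref{eq-BD}.
\end{lem}
\begin{proof}
Let $\sigma:T\to E$ be a local splitting and $f$ a local equation of the diagonal in $X\times X$. Set
$$
s_\sigma^{(\lambda)}=v(\sigma(f^\lambda)).
$$
By \S\ref{sec-Phi}(a), this is independent of $f$. In the preceding proof, take $g_1=\sigma(f_1^\lambda)$ and $g_2=\sigma(f_2^\mu)$, and restrict to the diagonal. This shows that $s_\sigma$ is a frame. By \S\ref{sec-Phi}(c), we have $s_{h\sigma}^{(\lambda)}=h(\lambda)s_\sigma^{(\lambda)}$. Hence $\sigma\mapsto s_\sigma$ is an isomorphism from $\scr F_E$ to the torsor of frames of $\Phi_G(E)$, natural in $E$.

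It remains to check that $\varphi_\alpha=v(\sigma_{\mathrm{sc}}(f^\alpha))$. Locally on $C$, the bundle $\scr V$ of \S\ref{sec-C} is trivial on a neighborhood $V$ of the graph $\Gamma$. It thus has a gluing function in $\mathrm{SL}_2(V-\Gamma)$, unique up to $\mathrm{SL}_2(V)$. Let $g$ be its image in $\Gsc$. The sections $v(\sigma_{\mathrm{sc}}(g))$ glue to a generator of $\gamma_\alpha^*\Phi_G(E)$. This generator equals $v(1)=e$ along $0$ and $v(\sigma_{\mathrm{sc}}(f^\alpha))$ along $\infty$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thmx-main}}

\subsubsection{} Suppose first that $k$ is algebraically closed. The functor $\Psi$ is fully faithful (Proposition \ref{prop-ff}) and $\Psi\circ\Phi_G$ is an equivalence (Lemma \ref{lem-triangle}). Hence $\Phi_G$ restricts to an equivalence
\begin{equation}\label{eq-zero}
\CExt(G,\mathbf K_2)_0\xrightarrow{\sim}\Picf(\Gr_G)_0.
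\end{equation}

Let $E,E'$ be two extensions. If their forms differ, then neither they nor their images are isomorphic, by Lemma \ref{lem-same-form}. If their forms agree, subtracting $E$ reduces us to \eqref{eq-zero}. Thus $\Phi_G$ is fully faithful.

Every $\Phi_G(E)$ is even, by Lemma \ref{lem-same-form}. Conversely, let $\scr L$ be even. Its form is Weyl-invariant by \S\ref{sec-invariant}, so it equals some $\kappa_E$ by \S\ref{sec-BD}(b). Then $\scr L\otimes\Phi_G(E)^{-1}$ lies in the essential image by \eqref{eq-zero}, and so does $\scr L$. The last assertion of the theorem follows from Lemma \ref{lem-form} and \S\ref{sec-invariant}.

\subsubsection{}\label{sec-perfect} Now let $k$ be perfect. Both sides of $\Phi_G$ satisfy descent along finite Galois extensions; for central extensions, this is proved in \cite[\S2]{BD01}. The functor $\Phi_G$ commutes with extension of scalars. Since $K_2$ commutes with filtered colimits, central extensions over $\bar k$ and their morphisms are defined over finite extensions. On both sides, morphisms over a finite extension $k'$ are therefore the $\op{Gal}(\bar k/k')$-invariant morphisms over $\bar k$. So $\Phi_G$ is fully faithful over every $k'$.

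Let $\scr L$ be even. Choose an isomorphism $\psi:\Phi_G(E)_{\bar k}\cong\scr L_{\bar k}$, with $E$ defined over a finite Galois extension $k'$ over which $T$ is defined and split. After enlarging $k'$, the restrictions of $\psi$ to the bundles $\scr L^{(\lambda)}$, for $\lambda$ in a basis of $\Lambda$, are defined over $k'$. By Proposition \ref{prop-ff}, these restrictions determine $\psi$. Hence $\psi$ is invariant under $\op{Gal}(\bar k/k')$, and is defined over $k'$. By full faithfulness, the descent datum of $\scr L_{k'}$ transfers to $E$. Thus $E$ descends to an extension over $k$ whose image is $\scr L$. \qed

\end{document}
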